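\documentclass[fleqn,a4paper,10pt]{amsart}

\usepackage{tikz}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\cF{\mathcal{F}}
\def\QQ{\mathbf{Q}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\title{The three-point function of planar maps by contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the formulas of Fusy and Guitter for the
three-point function of general and of bipartite planar maps, counted by edges and faces.
Contracting the neighbourhood of a marked vertex acts on generating functions as a
substitution. This reduces the problem to three vertices at mutual distance $1$ or $2$,
where a direct count gives a $3\times3$ determinant. No coding by labelled trees is used,
and all the algebra is done by hand.
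\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Most exact results on distances in planar maps go through a coding of maps by labelled
objects. Schaeffer's bijection \cite{Sch} is the model for these codings, which led to the
\emph{two-point function} of maps with bounded face degrees \cite{GEOD,BG12}. A bijection
of Ambj\o rn and Budd later gave access to maps with arbitrary face degrees, counted by
edges and faces \cite{AB13,BFG}.

The \emph{three-point function} counts maps with three marked vertices whose three mutual
distances are fixed. Bouttier and Guitter \cite{BG08} obtained it for quadrangulations
from Miermont's bijection \cite{Mie}, and Fusy and Guitter \cite{FG} obtained it for
general and for bipartite maps. The proof in \cite{FG} applies the Ambj\o rn-Budd
bijection, characterizes the labelled maps with three faces that correspond to given
distances, and cuts them into chains and Y-shaped diagrams. It then imports the tree series
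and two-point functions of \cite{AB13,BFG}, and guesses the solutions of two recursions
with three indices. The resulting formulas have been used since, for instance in
\cite{AB16}, but we know of no other proof.

Here we prove these formulas in full (Theorem~\ref{theo:main}): for both families, both
parities of the sum of the distances, aligned vertices, and an arbitrary weight per face.
We work on the map itself and quote no earlier result. The starting point is that
contracting the edges around one marked vertex brings it one step closer to the other two,
and does not change the distance between those two, unless the triangle inequality is
almost tight. If the degree of the vertex is recorded by a variable $y$, this step is just
a substitution $y\mapsto\phi(y)$. We may thus bring the three vertices to mutual distance
$1$ or $2$, and all that remains is to list the maps with three vertices. The recursions
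with three indices disappear. A single equation in one variable has to be solved, and it
serves for both families.

Several ingredients have a history. Exploring a map layer by layer is the transfer matrix
method of \cite{KKMW,AW}. That a layer acts by substitution is the principle of Krikun's
skeleton decomposition \cite{Kri,Men}, from which Curien and M\'enard \cite{CM} computed a
two-point function of triangulations. Guitter's recursion for the two-point function of
quadrangulations \cite{Gui} is close in spirit, and uses pieces much like our petals and
fillings. Removing loops by substitution and splitting a vertex by divided differences go
back to Tutte \cite{Tut63,Tut68}. The pattern of two triangles joined by three chains comes
from \cite{BG08,FG}, and appears in terms of slices in \cite{BGM}. Finally, the solution of
our equation is borrowed from \cite{AB13,BFG}, although we verify it from scratch. What we
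add is the use of the substitution at three vertices independently, and the determinantal
evaluation of the cases at which it stops.

The plan is as follows. Section~\ref{sec:decomp} sets up the contraction.
Section~\ref{sec:three} treats mutual distance $1$ (Sect.~\ref{sec:odd}) and $2$
(Sect.~\ref{sec:even}), and expresses the three-point function through a generating
function of rooted maps. Section~\ref{sec:explicit} computes this generating function and
deduces the explicit formulas. Section~\ref{sec:conclusion} contains some final comments.

\section{Decomposition of tri-pointed maps}
\label{sec:decomp}

\subsection{Definitions}
\label{sec:defs}
Maps are drawn on the oriented sphere and may have loops and multiple edges. We treat two
families at once, setting $\epsilon=1$ for general maps and $\epsilon=0$ for bipartite
maps. When $\epsilon=0$, all maps and pieces of maps are understood to have faces of even
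degree; the operations used in that case preserve the parity of each face.

A \emph{tri-pointed map} has three distinct marked vertices $v_1,v_2,v_3$. It has no
non-trivial automorphism, since a rotation fixes only two points. Writing $d_{ij}$ for the
distance between $v_i$ and $v_j$, we define its \emph{type}
$\delta=(\delta_1,\delta_2,\delta_3)$ by
\[
\delta_1=d_{12}+d_{13}-d_{23},\quad \delta_2=d_{12}+d_{23}-d_{13},\quad
\delta_3=d_{13}+d_{23}-d_{12}.
\]
The $\delta_i$ are non-negative, have the same parity, and at most one of them vanishes.
Up to a permutation of the marked vertices, there are therefore three cases, where
$s,t,u\geq1$:
\begin{itemize}
\item \emph{odd} (only if $\epsilon=1$): $\delta=(2s-1,2t-1,2u-1)$, that is,
$d_{12}=s+t-1$, $d_{13}=s+u-1$, $d_{23}=t+u-1$;
\item \emph{even}: $\delta=(2s,2t,2u)$, that is, $d_{12}=s+t$, $d_{13}=s+u$, $d_{23}=t+u$;
\item \emph{aligned}: $\delta=(2s,2t,0)$, that is, $d_{12}=s+t$, $d_{13}=s$, $d_{23}=t$.
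\end{itemize}
The \emph{three-point function} $G=G_{d_{12},d_{13},d_{23}}$ counts tri-pointed maps with
given distances, with weight $g$ per edge and $z$ per face.

It will be easier to give weight $a=g$ to each unmarked vertex, $b=gz$ to each face, and no
weight to edges. Let $H_\delta(y_1,y_2,y_3)$ count the maps of type $\delta$ in this way,
with an extra weight $y_i$ per half-edge at $v_i$. By Euler's formula,
\begin{equation}
G=g\,H_\delta(1,1,1).
\label{eq:GH}
\end{equation}
All our generating functions are power series in $g$ with polynomial coefficients, so they
may be substituted for the variables $y_i$.

A \emph{rooted map} has a marked corner, whose vertex is its only marked vertex. A vertex
is \emph{clean} if it carries no loop. Let $W_k$ count the rooted maps whose root vertex
has degree $k$, and let $K_k$ count those in which it is also clean; the map without edges
gives $W_0=K_0=b$. We set
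\begin{equation}
W(y_1,\dots,y_m)=\sum_{k_1,\dots,k_m\geq0}W_{k_1+\dots+k_m}\,y_1^{k_1+1}\cdots y_m^{k_m+1},
\label{eq:W}
\end{equation}
and define $K(y_1,\dots,y_m)$ in the same way from the $K_k$. We write $f(y)=W(y)$ for the
case $m=1$.

\subsection{Loops and petals}
\label{sec:petals}
In a general map, a loop at a marked vertex, together with everything on one of its sides,
has weight $\sum_kW_ky^{k+2}=yf(y)$. A half-edge followed by a sequence of such filled
loops thus has weight
\begin{equation}
\eta=\eta(y)=\frac{y}{1-\epsilon\,yf(y)}.
\label{eq:eta}
\end{equation}

\begin{lem}\label{lem:loops}
We have $f(y)=K(\eta)$. Moreover, if $\delta_i\geq1$, then $H_\delta$ is unchanged if we
count only the maps in which $v_i$ is clean, and replace $y_i$ by $\eta(y_i)$.
\end{lem}
\begin{proof}
There is nothing to prove if $\epsilon=0$. If $\delta_i\geq1$, a geodesic between the two
other marked vertices avoids $v_i$, so they lie in the same face of the submap formed by
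the loops at $v_i$. Erase everything outside this face, except $v_i$. The type does not
change, and the map is recovered by inserting an arbitrary sequence of filled loops after
each half-edge at $v_i$. For a rooted map, do the same with the face that contains the root
corner. The root splits one sequence in two, so $k$ half-edges come with $k+1$ sequences.
\end{proof}

A \emph{petal} at a clean vertex $v$, with \emph{tip} $w$, is either a single edge $vw$, or
two edges $vw$ together with everything on one of their sides. We give it weight $a$ per
vertex other than $v$, $b$ per inner face, and $\eta$ per edge at $v$. Gluing the two
boundary edges of a petal of the second kind gives an arbitrary rooted map with a clean
root vertex of positive degree. Hence petals, and sequences of petals, are counted by
\begin{equation}
\psi=a\eta+\sum_{k\geq1}K_k\eta^{k+1}=f+(a-b)\,\eta,\qquad \phi=\frac1{1-\psi}.
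\label{eq:psi}
\end{equation}
We regard $\eta,\psi,\phi$ as functions of $y$, and write $\eta_i,\psi_i,\phi_i$ for their
values at $y_i$. Note that $\eta(0)=\psi(0)=0$ and $\phi(0)=1$.

Fix a base point that lies on no edge at $v$. The edges from $v$ to a given neighbour $w$
cut the sphere into open lenses, and removing the lens of the base point leaves a petal
with tip $w$. The sets of edges used for two different neighbours meet only at $v$, so the
two petals are nested or meet only at $v$. We call the maximal ones the \emph{outer
petals}. They contain all the edges at $v$. The complement of their union is an open disc,
whose contour passes once through each tip, and an edge inside this disc can reach the
contour only at a tip.

\subsection{Contraction around a marked vertex}
\label{sec:contraction}

\begin{figure}
\begin{center}
\begin{tikzpicture}
\coordinate (v) at (0,0);
\coordinate (w1) at (90:1.1);
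\coordinate (w2) at (210:1.1);
\coordinate (w3) at (330:1.1);
\filldraw[fill=gray!30] (v) to[bend left=35] (w1) to[bend left=35] (v);
\filldraw[fill=gray!30] (v) to[bend left=35] (w3) to[bend left=35] (v);
\draw (v)--(w2);
\draw[very thick] (w1)--+(60:.6);
\draw[very thick] (w1)--+(120:.6);
\draw[very thick] (w2)--+(210:.6);
\foreach \w in {w1,w2,w3} {\filldraw[fill=white] (\w) circle (2pt);}
\fill (v) circle (2pt);
\node at (-.1,-.4) {$v_1$};
\draw[<->] (2,.3)--(3.2,.3);
\coordinate (c) at (4.6,.3);
\draw[very thick] (c)--+(60:.8);
\draw[very thick] (c)--+(120:.8);
\draw[very thick] (c)--+(210:.8);
\fill (c) circle (2pt);
\node at (4.95,.05) {$v_1'$};
\end{tikzpicture}
\end{center}
\caption{Three outer petals are shrunk to a vertex. Each of the three corners of $v_1'$
receives a sequence of petals, here of lengths $0$, $2$ and $1$.}
\label{fig:contraction}
\end{figure}

\begin{prop}\label{prop:contraction}
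For every type $\delta$ with $\delta_1\geq1$,
\[
H_{\delta_1+2,\delta_2,\delta_3}(y_1,y_2,y_3)
=H_\delta(\phi(y_1),y_2,y_3)-H_\delta(1,y_2,y_3),
\]
and likewise at $v_2$ and $v_3$.
\end{prop}
\begin{proof}
Let $M$ have type $(\delta_1+2,\delta_2,\delta_3)$. By Lemma~\ref{lem:loops} we may take
$v_1$ clean. A path from $v_2$ to $v_3$ that visits $v_1$ or one of its neighbours has
length at least $d_{12}+d_{13}-2>d_{23}$. So a geodesic from $v_2$ to $v_3$ meets no edge
at $v_1$. With $v_2$ as base point, the union $P$ of the outer petals at $v_1$ therefore
contains neither $v_2$ nor $v_3$. Shrinking $P$ to a vertex $v_1'$ gives a tri-pointed map
$M'$ (Figure~\ref{fig:contraction}).

Conversely, given $M'$ of type $\delta$, insert sequences of petals, not all empty, in the
corners of $v_1'$. Then move each original half-edge of $v_1'$ to the tip of the last petal
that precedes it clockwise. The inserted petals are the outer petals of the resulting map
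$M$, so the two operations undo each other.

Let us compare the distances, using primes for $M'$. Paths can leave $P$ only at a tip, so
$d'_{12}=d_{12}-1$ and $d'_{13}=d_{13}-1$. The paths from $v_2$ to $v_3$ that avoid $P$ in
$M$ are those that avoid $v'_1$ in $M'$. All other paths from $v_2$ to $v_3$, in either
map, have length at least $d'_{12}+d'_{13}$. Thus $d_{23}=d'_{23}$ as soon as one of these
two numbers is less than $d'_{12}+d'_{13}$. This holds for both operations, because
$\delta_1\geq1$. So they exchange the types $(\delta_1+2,\delta_2,\delta_3)$ and $\delta$.

The vertices and faces outside $P$ are unaffected, as are the degrees of $v_2$ and $v_3$.
If $v_1'$ has degree $k$, the inserted sequences have total weight $\phi(y_1)^k-1$.
\end{proof}

Define $y^{(0)}=0$ and $y^{(s+1)}=\phi(y^{(s)})$, so that $y^{(1)}=1$, and let $\Delta_s$
be the difference operator $\Delta_sh(s)=h(s)-h(s-1)$. Since $H_\delta$ vanishes at
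$y_1=0$, applying Proposition~\ref{prop:contraction} $k$ times turns $H_\delta(y_1,\cdot)$
into $H_\delta(\phi^{\circ k}(y_1),\cdot)-H_\delta(\phi^{\circ k}(0),\cdot)$. For $k=s-1$
and $y_1=1$, this is $\Delta_sH_\delta(y^{(s)},\cdot)$. Doing this at each vertex,
\eqref{eq:GH} becomes
\begin{equation}
G=\begin{cases}
g\,\Delta_s\Delta_t\Delta_u\,H_{111}(y^{(s)},y^{(t)},y^{(u)})&\text{(odd case)},\\
g\,\Delta_s\Delta_t\Delta_u\,H_{222}(y^{(s)},y^{(t)},y^{(u)})&\text{(even case)},\\
g\,\Delta_s\Delta_t\,H_{220}(y^{(s)},y^{(t)},1)&\text{(aligned case)}.
\end{cases}
\label{eq:reduction}
\end{equation}

\subsection{Filling a polygon}
\label{sec:fillings}
A \emph{filling} of a polygon is a map in a disc that has this polygon as its boundary. We
give it weight $a$ per inner vertex, $b$ per face, and $\eta_i$ per inner edge at a corner
named $v_i$.

\begin{lem}\label{lem:fill}
\textup{(i)} Let $\epsilon=1$, and take an $m$-gon with corners $v_1,\dots,v_m$. The
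fillings in which no inner edge has both ends at corners are counted by
$K(\eta_1,\dots,\eta_m)/(\eta_1\cdots\eta_m)$.

\textup{(ii)} Take a $2m$-gon in which black corners $v_1,\dots,v_m$ alternate with white
corners. The fillings in which every inner edge at a black corner leads to an inner vertex,
and no inner vertex is adjacent to two black corners, are counted by
$W(\phi_1,\dots,\phi_m)$.
\end{lem}
\begin{proof}
(i) Shrink the boundary and the exterior to one vertex. This gives an arbitrary rooted map
with a clean root vertex, whose half-edges are split into $m$ consecutive groups of
arbitrary sizes $k_1,\dots,k_m$.

(ii) With a base point in the exterior, the inner edges at each black corner form a
sequence of outer petals. Petals at different black corners are disjoint. Shrink all these
petals, the boundary and the exterior to one vertex, rooted at the start of the white
corner before $v_1$. We get an arbitrary rooted map, whose root half-edges come from white
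corners and from tips. To undo the operation, we must say what is met along the contour
from the start of the white corner before $v_i$ to the start of the next white corner. This
is an arbitrary word made of half-edges and of petals at $v_i$, each half-edge being
attached to the last tip met, or to the white corner if there is none. The words with $k_i$
half-edges have total weight $\phi_i^{k_i+1}$, and \eqref{eq:W} gives the result.
\end{proof}

A petal that is not a single edge consists of its first boundary edge, a filling as in (ii)
with $m=1$ that extends to the next edge $vw$, and a smaller petal. Therefore
\begin{equation}
\psi=\eta\,\bigl(a+\psi\,f(\phi)\bigr).
\label{eq:petal}
\end{equation}
In terms of $p=1/y$, $\xi=1/\eta$ and $q=1/\phi=1-\psi$, equations \eqref{eq:eta},
\eqref{eq:psi} and \eqref{eq:petal} read
\begin{equation}
p=\xi+\epsilon f,\qquad \xi\psi=a-b+\xi f,\qquad \xi\psi=a+\psi\,f(\phi).
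\label{eq:system}
\end{equation}

\begin{rmk}\label{rk:unique}
This system has only one solution $f$ in $g\,\QQ[z,y][[g]]$. Indeed, it expresses
$\eta,\psi,\phi$ in terms of $f$, and gives $f=\eta\,(b+\psi f(\phi))$. As $b$, $f$ and
$\psi$ are divisible by $g$, the right-hand side modulo $g^{k+1}$ depends only on $f$
modulo $g^k$.
\end{rmk}

\section{The three-point function as a determinant}
\label{sec:three}

\subsection{Divided differences and maps with three vertices}
Let $X,Z$ be functions of $y$, with values $X_i,Z_i$ at $y_i$. Write $\det(1,X,Z)$ for the
determinant with rows $(1,X_i,Z_i)$, and $V(X)=\det(1,X,X^2)=\prod_{i<j}(X_j-X_i)$. The
divided differences of $Z$ with respect to $X$ are
\[
Z[X_i,X_j]=\frac{Z_i-Z_j}{X_i-X_j},\qquad Z[X_1,X_2,X_3]=\frac{\det(1,X,Z)}{V(X)},
\]
and we set
\begin{equation}
\cF(X,Z)=\frac{Z[X_1,X_2,X_3]^2}{\prod_{i<j}Z[X_i,X_j]}=\frac{\det(1,X,Z)^2}{V(X)\,V(Z)}.
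\label{eq:cF}
\end{equation}
For $Z=1/(X-c)$, we have $Z[X_1,\dots,X_m]=(-1)^{m-1}/\prod_i(X_i-c)$. Expanding in powers
of $c$ gives the divided differences of $X^{-k-1}$, and hence
\begin{equation}
Z=W(1/X)\quad\Longrightarrow\quad Z[X_1,\dots,X_m]=(-1)^{m-1}\,W(1/X_1,\dots,1/X_m).
\label{eq:divdiff}
\end{equation}
The same holds with $K$ in place of $W$.

We also need the list of loopless maps with vertex set $\{v_1,v_2,v_3\}$. The edges
$v_1v_2$ cut the sphere into lenses, and all other edges lie in the lens that contains
$v_3$. The same is true for the other pairs. Such a map is therefore obtained from a
triangle, or from a path $v_jv_iv_k$, by replacing each edge with a \emph{stack} of
parallel edges separated by digons. It is determined by the sizes of the stacks. Its
remaining faces are two triangles of opposite orientations in the first case, and one
quadrangle $v_iv_jv_iv_k$ in the second.

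\subsection{Mutual distance one}
\label{sec:odd}

\begin{prop}\label{prop:odd}
For general maps, $H_{111}=\cF(\xi,p)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:loops}, take the three marked vertices clean. The edges between them form
a map with two triangles and three stacks, whose faces are filled as in
Lemma~\ref{lem:fill}(i). Charging each half-edge of this map to the corner that follows it,
we get
\[
H_{111}=\frac{K(\eta_1,\eta_2,\eta_3)^2}{\prod_{i<j}\bigl(1-K(\eta_i,\eta_j)\bigr)}.
\]
Now $p=\xi+K(1/\xi)$ by \eqref{eq:system} and Lemma~\ref{lem:loops}. By \eqref{eq:divdiff},
the numerator is $p[\xi_1,\xi_2,\xi_3]^2$ and the factors of the denominator are the
$p[\xi_i,\xi_j]$.
\end{proof}

\subsection{Mutual distance two}
\label{sec:even}
Let
\[
\ell_{ij}=\frac{\psi_i\psi_j}{a^2}\,W(\phi_i,\phi_j),\qquad
\ell=\frac{\psi_1\psi_2\psi_3}{a^3}\,W(\phi_1,\phi_2,\phi_3),\qquad
N_{ij}=\frac1{1-a\,\ell_{ij}}.
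\]
The last equation of \eqref{eq:system} says that $\xi=a/(1-q)+W(1/q)$. By
\eqref{eq:divdiff},
\begin{equation}
\xi[q_i,q_j]=\frac{a}{\psi_i\psi_j\,N_{ij}},\qquad
\xi[q_1,q_2,q_3]=\frac{a\,(1+a^2\ell)}{\psi_1\psi_2\psi_3},
\label{eq:xiq}
\end{equation}
so that
\begin{equation}
a\,\cF(q,\xi)=(1+a^2\ell)^2\,N_{12}N_{13}N_{23}.
\label{eq:FN}
\end{equation}

\begin{prop}\label{prop:even}
For general and for bipartite maps,
\[
a\,H_{222}=a\,\cF(q,\xi)-N_{12}-N_{13}-N_{23}+2,\qquad a\,H_{220}(y_1,y_2,1)=N_{12}-1.
\]
\end{prop}
\begin{proof}
Let $M$ have type $(2,2,2)$, with clean marked vertices. No two marked vertices are
adjacent, and any two have a common neighbour. Call a vertex \emph{mixed} if it is adjacent
to at least two marked vertices. Around a mixed vertex $w$, ignore the edges that lead to
unmarked vertices. The others split into at least two maximal \emph{runs} of consecutive
edges with the same marked end.

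The first and last edges of a run, leading say to $v_1$, bound a closed region $P$ that
contains the run. We claim that $P$ contains no other marked vertex. Some edge outside $P$
joins $w$ to another marked vertex, say $v_3$, so $v_3\notin P$. If $v_2$ were in $P$, a
common neighbour of $v_2$ and $v_3$ would lie on the boundary of $P$. It would have to be
$w$, and the edge $wv_2$ would interrupt the run. Thus $P$ is a petal at $v_1$, and its
only mixed vertex is its tip. In particular, the petals of different runs do not overlap.

Collapse each of these petals to one edge. These edges form a connected bipartite map
$\Gamma$ on the marked (black) and mixed (white) vertices. Across each white corner of
$\Gamma$, draw an edge between the two adjacent black corners, and then erase the edges and
white vertices of $\Gamma$. This is the usual passage from a bipartite map to a hypermap
\cite{Wal}. Each white vertex becomes a \emph{dark} face, and each face of $\Gamma$ becomes
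a \emph{light} face of half the degree. We obtain a map $\Gamma^*$ on $\{v_1,v_2,v_3\}$
with properly bicoloured faces, which determines $\Gamma$. It has no loop, since
consecutive runs lead to different vertices, and any two of its vertices share a dark face.
So either $\Gamma^*$ has two triangles, or it has one quadrangle, which is dark.

The corners of a light face are therefore at distinct vertices, and each face of $\Gamma$
is filled as in Lemma~\ref{lem:fill}(ii). Conversely, choose any such $\Gamma^*$, a filling
for each face of $\Gamma$, and a petal for each edge of $\Gamma$. We get a map of type
$(2,2,2)$ whose mixed vertices and runs are the white vertices and edges of $\Gamma$. So
the decomposition is bijective.

A dark face has the weight $a$ of its mixed vertex. A petal without its tip has weight
$\psi_i/a$, which we charge to the black corner that follows it. A light digon then has
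weight $\ell_{ij}$, and a light triangle has weight $\ell$. Colours alternate along a
stack. So the stack between $v_i$ and $v_j$ has weight $aN_{ij}$ if the faces at its two
ends are light, $N_{ij}$ if their colours differ, and $\ell_{ij}N_{ij}=(N_{ij}-1)/a$ if
both are dark. Adding the cases of two light triangles, one triangle of each colour, two
dark triangles, and a dark quadrangle, we find
\[
a\,H_{222}=(a^4\ell^2+2a^2\ell)\prod_{i<j}N_{ij}+\prod_{i<j}(N_{ij}-1)
+\sum_{i}(N_{ij}-1)(N_{ik}-1),
\]
where $\{i,j,k\}=\{1,2,3\}$ in the last sum. The last two terms add up to
$\prod N_{ij}-\sum N_{ij}+2$, and \eqref{eq:FN} gives the first formula.

For the type $(2,2,0)$, apply the same decomposition with only $v_1$ and $v_2$ as black
vertices. Then $v_3$ is a distinguished mixed vertex, of weight $1$, and $\Gamma^*$ is a
single stack closed by a distinguished dark digon. Its weight is $(N_{12}-1)/a$.
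\end{proof}

The terms $N_{ij}$ and $2$ each miss a variable, so $\Delta_s\Delta_t\Delta_u$ annihilates
them. Also, \eqref{eq:FN} reduces to $N_{12}$ at $y_3=0$. With \eqref{eq:reduction} and
$a=g$, we have proved:

\begin{theo}\label{theo:det}
Let $F^{\rm odd}_{s,t,u}$ and $F^{\rm even}_{s,t,u}$ be the values of the power series
$g\,\cF(\xi,p)$ and $g\,\cF(q,\xi)$ at $(y_1,y_2,y_3)=(y^{(s)},y^{(t)},y^{(u)})$. Then $G$
equals $\Delta_s\Delta_t\Delta_uF^{\rm odd}_{s,t,u}$ in the odd case,
$\Delta_s\Delta_t\Delta_uF^{\rm even}_{s,t,u}$ in the even case, and
$\Delta_s\Delta_tF^{\rm even}_{s,t,0}$ in the aligned case.
\end{theo}

\begin{rmk}
As a check, set all $y_i=1$. To first orders, $\psi/a=1+(1+\epsilon)b$, $\phi=1+a$,
$W(\phi,\phi,\phi)=b+6ab+6\epsilon b^2$ and $H_{222}=2a\ell+3ab^2$. Hence
\[
G_{2,2,2}=2z\,g^3+\bigl(12z+(9+18\epsilon)z^2\bigr)g^4+O(g^5),
\]
which agrees with the expansions given in \cite{FG} for both families.
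\end{rmk}

\section{Explicit expressions}
\label{sec:explicit}

\subsection{Rooted maps}
\label{sec:solution}
Put $n=2$ for general maps and $n=3$ for bipartite maps. Write
\[
[k]=1-\alpha x^k,\qquad c=\alpha x(1-x)(1-x^{n-1}),\qquad
\Pi=[2][n]+x[1][n-1]+\epsilon c,
\]
and define the series $x=g+O(g^2)$ and $\alpha=z+O(g)$ in $\QQ[z][[g]]$ by
\begin{equation}
g=\frac{x\,[1]^2[n-1][n+1]}{\Pi^2},\qquad
z=\frac{\alpha(1-x)^2(1-x^{n-1})(1-\alpha^2x^{n+1})}{[1]^2[n-1][n+1]}.
\label{eq:param}
\end{equation}
We have $\Pi=1+x+\alpha x-6\alpha x^2+\alpha x^3+\alpha^2x^3+\alpha^2x^4$ for general maps
and $\Pi=(1+x)[2]^2$ for bipartite maps, so these are the two parametrizations used in
\cite{FG}.

The computations rest on one elementary identity. Let
\[
\theta_{C,D}(\lambda)=\frac1{1-C\lambda}-\frac1{1-D\lambda}
=\frac{(C-D)\,\lambda}{(1-C\lambda)(1-D\lambda)}.
\]
If $AB=CD$, then
\begin{equation}
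r(\lambda):=\frac{(1-A\lambda)(1-B\lambda)}{(1-C\lambda)(1-D\lambda)}
=1+\frac{(C+D-A-B)\,\lambda}{(1-C\lambda)(1-D\lambda)},
\label{eq:r}
\end{equation}
and consequently
\begin{equation}
r(\lambda)-r(\mu)=\frac{(C+D-A-B)\,(\lambda-\mu)(1-CD\lambda\mu)}
{(1-C\lambda)(1-D\lambda)(1-C\mu)(1-D\mu)}.
\label{eq:diff}
\end{equation}
The same formula holds for $\theta_{C,D}$, with $C-D$ in place of $C+D-A-B$.

\begin{prop}\label{prop:solution}
There is a change of variable $y=y(\lambda)=1-\lambda+O(g)$ with $y(1)=0$ and
$\phi(y(\lambda))=y(x\lambda)$, under which
\begin{align*}
\Pi\,\xi&=[2][n]\,\frac{(1-x\lambda)(1-\alpha x\lambda)}{(1-\lambda)(1-\alpha x^2\lambda)}
&&=[2][n]+\sigma\,\theta_{1,\alpha x^2},\\
\Pi\,\psi&=x[1][n-1]\,\frac{(1-\lambda)(1-\alpha x^{n+1}\lambda)}{(1-x\lambda)(1-\alpha x^n\lambda)}
&&=x[1][n-1]-\sigma\,\theta_{x,\alpha x^n},\\
\Pi\,f&=c\,\frac{(1-\lambda)(1-\alpha^2x^{n+1}\lambda)}{(1-\alpha x\lambda)(1-\alpha x^n\lambda)}
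&&=c-\sigma\,\theta_{\alpha x,\alpha x^n},
\end{align*}
where $\sigma=(1-x)[1][n]$. In particular, $y^{(s)}=y(x^s)$.
\end{prop}
\begin{proof}
On each line the two forms agree by \eqref{eq:r}, where $C+D-A-B$ is respectively
$(1-x)[1]$, $-(1-x)[n]$ and $-[1][n]$. In this proof, let $\xi,\psi,f$ denote the functions
of $\lambda$ that these lines define. We check that they solve \eqref{eq:system}.

Set $y(\lambda)=1/(\xi+\epsilon f)$, so that the first equation holds. This is an element
of $\QQ[z,\lambda][[g]]$ that vanishes at $\lambda=1$ and equals $1-\lambda$ at $g=0$. It
is thus an invertible change of variable, and $f$ becomes an element of
$g\,\QQ[z,y][[g]]$. Next,
\[
\xi(\lambda)+\psi(\lambda/x)+\epsilon f(\lambda)=1.
\]
Indeed, in the second forms the constants add up to $\Pi$, and
$\theta_{1,\alpha x^2}-\theta_{1,\alpha x^{n-1}}-\epsilon\,\theta_{\alpha x,\alpha x^n}=0$
in both cases. Hence $\phi=1/(1-\psi(\lambda))=y(x\lambda)$, and the term $f(\phi)$ of
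\eqref{eq:system} is $f(x\lambda)$.

The product
\[
\rho(\lambda)=\xi\psi=\frac{x[1][2][n-1][n]}{\Pi^2}\,
\frac{(1-\alpha x\lambda)(1-\alpha x^{n+1}\lambda)}{(1-\alpha x^2\lambda)(1-\alpha x^n\lambda)}
\]
is again a multiple of a function \eqref{eq:r}, with $C+D-A-B=-c$. Taking $\mu=1/x$ and
$\mu=1$ in \eqref{eq:diff} gives
\begin{align*}
\rho(\lambda)-\rho(1/x)&=\frac{c\,[2][n]}{\Pi^2}\,
\frac{(1-x\lambda)(1-\alpha^2x^{n+1}\lambda)}{(1-\alpha x^2\lambda)(1-\alpha x^n\lambda)}
=\xi(\lambda)f(\lambda),\\
\rho(\lambda)-\rho(1)&=\frac{c\,x[1][n-1]}{\Pi^2}\,
\frac{(1-\lambda)(1-\alpha^2x^{n+2}\lambda)}{(1-\alpha x^2\lambda)(1-\alpha x^n\lambda)}
=\psi(\lambda)f(x\lambda).
\end{align*}
By \eqref{eq:param} we have $\rho(1)=g=a$, and the first line at $\lambda=1$ gives
$\rho(1)-\rho(1/x)=gz=b$. So these two lines are the last two equations of
\eqref{eq:system}, and Remark~\ref{rk:unique} concludes the proof.
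\end{proof}

\begin{rmk}
At $\lambda=x^s$, the functions $f/g$ and $\psi/g$ are the series $T_s$ and $U_s$ that
count labelled trees in \cite{AB13,BFG}. This is where we took their form from.
\end{rmk}

\subsection{Three-point functions}
\label{sec:final}
Let $\lambda_i$ correspond to $y_i$, and put $e=\lambda_1\lambda_2\lambda_3$ and
$\pi_A=\prod_i(1-A\lambda_i)$.

\begin{lem}\label{lem:det}
We have
\[
\cF(\theta_{A,B},\theta_{C,D})=\frac{R^2}
{(A-B)(C-D)^3\prod_{i<j}(1-AB\lambda_i\lambda_j)(1-CD\lambda_i\lambda_j)},
\]
where $R=(A-D)(D-B)(1-ABDe)\,\pi_C-(A-C)(C-B)(1-ABCe)\,\pi_D$.
\end{lem}
\begin{proof}
Clear the denominators in each row of $\det(1,\theta_{A,B},\theta_{A,D})$. The columns
become
\[
(1-A\lambda)(1-B\lambda)(1-D\lambda),\qquad (A-B)\lambda(1-D\lambda),\qquad
(A-D)\lambda(1-B\lambda).
\]
The last two span the same space as $\lambda$ and $\lambda^2$, so the first may be replaced
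by $1-ABD\lambda^3$. This gives
\[
\det(1,\theta_{A,B},\theta_{A,D})
=\frac{(A-B)(A-D)(D-B)(1-ABDe)\,V(\lambda)}{\pi_A\pi_B\pi_D}.
\]
As $\theta_{C,D}=\theta_{A,D}-\theta_{A,C}$, we get
$\det(1,\theta_{A,B},\theta_{C,D})=(A-B)R\,V(\lambda)/(\pi_A\pi_B\pi_C\pi_D)$. Finally,
\eqref{eq:diff} gives
$V(\theta_{A,B})=(A-B)^3\,V(\lambda)\prod_{i<j}(1-AB\lambda_i\lambda_j)/(\pi_A\pi_B)^2$,
and similarly for $\theta_{C,D}$. Insert these expressions in \eqref{eq:cF}.
\end{proof}

We can now state the formulas of \cite{FG}. Write $P_k=[s+t+k][s+u+k][t+u+k]$.

\begin{theo}[Fusy--Guitter]\label{theo:main}
Let $x,\alpha$ be given by \eqref{eq:param}, and let $s,t,u$ be as in
Section~\ref{sec:defs}. In the even and odd cases, $G=\Delta_s\Delta_t\Delta_uF_{s,t,u}$,
where for general maps
\begin{align*}
F^{\rm even}_{s,t,u}&=\frac{[3]\,\bigl([s+2][t+2][u+2][s+t+u+3]\bigr)^2}{[2]^3\,P_2\,P_3},\\
F^{\rm odd}_{s,t,u}&=x^3\,
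\frac{[3]\,\bigl(\alpha(1-x^s)(1-x^t)(1-x^u)(1-\alpha^2x^{s+t+u+3})\bigr)^2}{[2]^3\,P_1\,P_2},
\end{align*}
and for bipartite maps
\begin{align*}
F^{\rm even}_{s,t,u}&=\frac{[4]\,S^2}{[2]^3[3]^2\,P_2\,P_4},\\
S&=[1][s+3][t+3][u+3][s+t+u+3]\\
&\qquad+\alpha x\,[3](1-x^{s+1})(1-x^{t+1})(1-x^{u+1})(1-\alpha^2x^{s+t+u+5}).
\end{align*}
In the aligned case, for both families,
\[
G=\Delta_s\Delta_t\,\frac{[n+1][s+2][t+2][s+t+n+1]}{[2][s+n+1][t+n+1][s+t+2]}.
\]
The formulas for maps counted by edges only are the special case $z=\alpha=1$.
\end{theo}
\begin{proof}
By Proposition~\ref{prop:solution}, and since $q(\lambda)=p(x\lambda)$, the functions
$\xi,q,p$ equal $\sigma/\Pi$ times $\theta_{1,\alpha x^2}$, $\theta_{x,\alpha x^n}$,
$\theta_{1,\alpha x^{n-1}}$ respectively, up to additive constants. By \eqref{eq:cF},
$\cF$ is symmetric, ignores additive constants, and is homogeneous of degree $-1$ in each
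argument. So $g\,\cF(\xi,p)$ and $g\,\cF(q,\xi)$ are given by Lemma~\ref{lem:det} with
$(A,B)=(1,\alpha x^2)$, multiplied by
\[
\frac{g\,\Pi^2}{\sigma^2}=\frac{x\,[n-1][n+1]}{(1-x)^2[n]^2}.
\]
These are identities in $\QQ[z,\lambda_1,\lambda_2,\lambda_3][[g]]$. We may thus set
$(\lambda_1,\lambda_2,\lambda_3)=(x^s,x^t,x^u)$, as Theorem~\ref{theo:det} requires, even
if some of these values coincide.

In the odd case, $n=2$ and $(C,D)=(1,\alpha x)$. Then $(A-B)(C-D)^3=[2][1]^3$ and
$R=\alpha x(1-x)[1](1-\alpha^2x^3e)\,\pi_1$, which gives $F^{\rm odd}$.

In the even case, $(C,D)=(x,\alpha x^n)$. Then $(A-B)(C-D)^3=x^3[2][n-1]^3$ and
$R=-x(1-x)S_n$, with
\[
S_n=[1](1-\alpha x^3e)\,\pi_{\alpha x^n}+(n-2)\,\alpha x\,[3](1-\alpha^2x^5e)\,\pi_x.
\]
Hence
\[
F^{\rm even}_{s,t,u}=\frac{[n+1]\,S_n^2}{[2][n-1]^2[n]^2\,P_2\,P_{n+1}},
\]
which is the stated formula for $n=2$ and for $n=3$.

In the aligned case, $F^{\rm even}_{s,t,0}=N_{12}=a/(\psi_1\psi_2\,\xi[q_1,q_2])$ by
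\eqref{eq:xiq}. From \eqref{eq:diff},
\[
\xi[q_1,q_2]=\frac{[2][s+t+2]}{x[n-1][s+t+n+1]}\,
\frac{(1-x\lambda_1)(1-x\lambda_2)[s+n][t+n]}{(1-\lambda_1)(1-\lambda_2)[s+2][t+2]},
\]
and the product form of $\psi$ gives the result. Finally, $\alpha=1$ gives $z=1$ in
\eqref{eq:param}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The proof accounts for the shape of the formulas. Each operator $\Delta$ comes from the
requirement that a marked vertex carry at least one petal. The powers $x^s,x^t,x^u$ appear
because the substitution $\phi$ is conjugate to multiplication by $x$. The square in each
numerator is that of a determinant $\det(1,X,Z)$. This determinant is a sum of two
products, one of which vanishes for general maps. That is why only the bipartite formula
has two terms.

The argument has two limits. It does not produce the bijections of \cite{FG} with labelled
maps, which carry more information than the three-point function. It also relies on the
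weight of a face being independent of its degree, so it does not apply as it stands to
quadrangulations. It would be interesting to know whether the skeleton decomposition leads
to a similar determinant for maps with prescribed face degrees.

\begin{thebibliography}{99}

\bibitem{AB13} J.~Ambj\o rn and T.~G.~Budd, Trees and spatial topology change in causal
dynamical triangulations, \emph{J. Phys. A} 46 (2013), 315201.

\bibitem{AB16} J.~Ambj\o rn and T.~G.~Budd, Multi-point functions of weighted cubic maps,
\emph{Ann. Inst. Henri Poincar\'e D} 3 (2016), 1--44.

\bibitem{AW} J.~Ambj\o rn and Y.~Watabiki, Scaling in quantum gravity,
\emph{Nucl. Phys. B} 445 (1995), 129--142.

\bibitem{GEOD} J.~Bouttier, P.~Di~Francesco and E.~Guitter, Geodesic distance in planar
graphs, \emph{Nucl. Phys. B} 663 (2003), 535--567.

\bibitem{BFG} J.~Bouttier, \'E.~Fusy and E.~Guitter, On the two-point function of general
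planar maps and hypermaps, \emph{Ann. Inst. Henri Poincar\'e D} 1 (2014), 265--306.

\bibitem{BG08} J.~Bouttier and E.~Guitter, The three-point function of planar
quadrangulations, \emph{J. Stat. Mech.} (2008), P07020.

\bibitem{BG12} J.~Bouttier and E.~Guitter, Planar maps and continued fractions,
\emph{Comm. Math. Phys.} 309 (2012), 623--662.

\bibitem{BGM} J.~Bouttier, E.~Guitter and G.~Miermont, Bijective enumeration of planar
bipartite maps with three tight boundaries, or how to slice pairs of pants,
\emph{Ann. H. Lebesgue} 5 (2022), 1035--1110.

\bibitem{CM} N.~Curien and L.~M\'enard, The skeleton of the UIPT, seen from infinity,
arXiv:1803.05249.

\bibitem{FG} \'E.~Fusy and E.~Guitter, The three-point function of general planar maps,
arXiv:1403.3514.

\bibitem{Gui} E.~Guitter, The distance-dependent two-point function of quadrangulations:
a new derivation by direct recursion, arXiv:1512.00179.

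\bibitem{KKMW} H.~Kawai, N.~Kawamoto, T.~Mogami and Y.~Watabiki, Transfer matrix formalism
for two-dimensional quantum gravity and fractal structures of space-time,
\emph{Phys. Lett. B} 306 (1993), 19--26.

\bibitem{Kri} M.~Krikun, Uniform infinite planar triangulation and related time-reversed
critical branching process, \emph{J. Math. Sci.} 131 (2005), 5520--5537.

\bibitem{Men} L.~M\'enard, Volumes in the Uniform Infinite Planar Triangulation: from
skeletons to generating functions, arXiv:1604.00908.

\bibitem{Mie} G.~Miermont, Tessellations of random maps of arbitrary genus,
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009), 725--781.

\bibitem{Sch} G.~Schaeffer, \emph{Conjugaison d'arbres et cartes combinatoires
al\'eatoires}, PhD thesis, Universit\'e Bordeaux~I, 1998.

\bibitem{Tut63} W.~T.~Tutte, A census of planar maps, \emph{Canad. J. Math.} 15 (1963),
249--271.

\bibitem{Tut68} W.~T.~Tutte, On the enumeration of planar maps,
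\emph{Bull. Amer. Math. Soc.} 74 (1968), 64--74.

\bibitem{Wal} T.~R.~S.~Walsh, Hypermaps versus bipartite maps,
\emph{J. Combin. Theory Ser. B} 18 (1975), 155--163.

\end{thebibliography}

\end{document}
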